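\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\TT}{\mathsf T}
\newcommand{\NN}{\mathsf N}
\newcommand{\un}{\underline}
\newcommand{\la}{\lambda}

\begin{document}

\title[BGG resolutions of simple modules]{BGG resolutions of simple modules of\\ generalised blob algebras and Hecke categories}
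\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which simple modules of the Hecke category of a crystallographic Coxeter group, and of its anti-spherical quotients, admit Bernstein--Gelfand--Gelfand (BGG) resolutions over a field of characteristic different from two. The answer is an explicit condition on reduced words. It applies to generalised blob algebras of every level and to regular blocks of symmetric groups with a bounded number of rows.
\end{abstract}

\section*{Introduction}

The blob algebra, or Temperley--Lieb algebra of type B, was defined by Martin and Saleur \cite{MS} in order to describe boundary conditions in lattice models. It is a graded cellular algebra \cite{PRH} whose representations are organised by an alcove geometry of type $\hat A_1$. It is the level two member of the family of generalised blob algebras \cite{MW}, for which level $h$ corresponds to type $\hat A_{h-1}$. Libedinsky and Plaza \cite{LP} predicted, and Bowman, Cox and Hazi \cite{BCH} proved, that these algebras are governed by the diagrammatic Hecke category. An anti-spherical quotient of the same category governs the representations of symmetric groups labelled by partitions with at most $h$ rows \cite{RW}.

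The cell modules of these algebras are explicit, while the simple modules are not. A resolution of a simple module by cell modules, in the manner of Bernstein, Gelfand and Gelfand \cite{BGG}, constructs that module and gives its character. Bowman, Norton and Simental \cite{BNS} found such resolutions, over any field, for the simple modules in the fundamental alcove. Bowman, Hazi and Norton \cite{BHN} extended this to the simple module labelled by the identity of an arbitrary Coxeter group. Michailidis \cite{Mic} went beyond the fundamental alcove: in characteristic zero, \emph{every} simple module of the blob algebra has a BGG resolution. This leaves the question of which simple modules have BGG resolutions in general, and of how the answer depends on the field.

We answer this question for the Weyl group $W$ of any generalised Cartan matrix. Let $I$ be a set of simple reflections, and let $\Gamma$ be a finite Bruhat order ideal in the set ${}^IW$ of minimal coset representatives. The Hecke category gives a graded quasi-hereditary algebra $A^I_\Gamma$ with cell modules $\Delta(y)$ and simple modules $L(y)$, for $y\in\Gamma$. Given $w\le y$, choose a reduced word $y=s_1\cdots s_n$, put $\beta_j=s_1\cdots s_{j-1}(\alpha_{s_j}^\vee)$, and set
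\[
d_{w,y}=\Bigg(\sum_{\substack{j_1<\dots<j_{\ell(w)}\\ s_{j_1}\cdots s_{j_{\ell(w)}}=w}}\beta_{j_1}\cdots\beta_{j_{\ell(w)}}\Bigg)\Bigg/\prod_{j\,:\ s_1\cdots\widehat{s_j}\cdots s_n\not\ge w}\beta_j .
\]
This is a polynomial with integer coefficients in the simple coroots.

\begin{thmA}
Let $\kk$ be a field of characteristic different from $2$, and let $w\in\Gamma$. The simple $A^I_\Gamma$-module $L(w)$ has a BGG resolution if and only if, for every $y\in\Gamma$ with $y\ge w$, the polynomial $d_{w,y}$ is an integer which is non-zero in $\kk$. The resolution then has the form
\[
\cdots\longrightarrow C_2\longrightarrow C_1\longrightarrow \Delta(w)\longrightarrow L(w)\longrightarrow0,
\qquad
C_i=\bigoplus_{\substack{y\in\Gamma,\ y\ge w\\ \ell(y)=\ell(w)+i}}\Delta(y)\langle i\rangle .
\]
If $I=\emptyset$ and the condition fails, then $L(w)$ has no resolution of any kind by direct sums of cell modules.
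\end{thmA}

No Kazhdan--Lusztig or $p$-Kazhdan--Lusztig polynomials are needed to test the condition. For $w=1$ every $d_{w,y}$ equals $1$, which gives the resolutions of \cite{BNS,BHN} in this setting. In type $\hat A_1$ every $d_{w,y}$ is a positive integer, which explains the resolutions of \cite{Mic} in the alcove case. Our second result shows that level two is exceptional, and gives a converse to \cite{BNS}.

\begin{thmB}
For each $h\ge3$ there is a constant $C$, depending only on $h$, with the following properties.
\begin{enumerate}
\item Let $\la$ lie in the principal block of a generalised blob algebra of level $h$ and quantum characteristic $e$, as in \cite{BCH}, over a field of characteristic different from $2$. Suppose each column of $\la$ has at least $Ce$ nodes. Then $L(\la)$ has a resolution by cell modules if and only if $\la$ lies in the fundamental alcove.
\item Let $\kk$ have characteristic $p>h$, and let $\la$ be a partition of $n$ with $h$ rows such that the numbers $\la_i-i$ are distinct modulo $p$ and $\la_h\ge Cp$. Then the simple $\kk\mathfrak S_n$-module $D^\la$ has a BGG resolution by Specht modules with at most $h$ rows if and only if $\la_1-\la_h\le p-h$.
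\end{enumerate}
\end{thmB}

The closest earlier criterion is that of Boe and Hunziker \cite{BH}. For regular blocks of category $\mathcal O$ of a complex semisimple Lie algebra, they identify the modules satisfying Kostant's theorem with rationally smooth Schubert varieties, and relate them to BGG resolutions. Singular blocks are studied in \cite{MM}. The polynomials $d_{w,y}$ come from Schubert calculus. Quotients of this kind detect smoothness and rational smoothness by Kumar's criterion \cite{Ku1}, which refines the criterion of Carrell and Peterson \cite{Car}. Juteau and Williamson \cite{JW} showed that they also detect smoothness modulo $p$. Theorem A can be read as a module-theoretic form of these criteria, for the Langlands dual group, valid for infinite groups and in positive characteristic.

Our proof uses the modular Koszul duality of Achar, Makisumi, Riche and Williamson \cite{AMRW}. We show that it turns the BGG complex of $L(w)$ and its dual into ordinary and compactly supported cohomology of an open union of Schubert cells. Exactness then amounts to the invertibility of multiplication by one Schubert class, and we compute the determinant of this multiplication. Characteristic two is excluded because it is excluded in \cite{AMRW}. We do not treat weights on walls.

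Section 1 contains the combinatorics of words, paths and alcoves. Section 2 recalls the algebras and Koszul duality. In Section 3 we use homomorphisms between cell modules to show that there is only one candidate for a resolution. Section 4 computes the determinant, and Section 5 proves Theorems A and B.

\section{Combinatorics of paths and alcoves}

\subsection{Reduced words and paths}
Fix a generalised Cartan matrix $(\langle\alpha_s^\vee,\alpha_t\rangle)_{s,t\in S}$ with Weyl group $W$, length function $\ell$ and Bruhat order $\le$. The group $W$ acts on the coroot lattice $\bigoplus_s\ZZ\alpha_s^\vee$, and each reflection $t\in W$ has a positive coroot $\beta_t$. Throughout, $\kk$ is a field of characteristic different from $2$.

Write $\xi^w(y)$ for the numerator in the definition of $d_{w,y}$. By \cite{AJS,Bil} and \cite[Chapter XI]{Ku2}, it is the restriction to the fixed point $y$ of the equivariant Schubert class $\xi^w$ on the flag variety of the Langlands dual group. In particular it does not depend on the reduced word, it vanishes unless $y\ge w$, and $\beta_t$ divides $\xi^w(y)-\xi^w(ty)$.

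\begin{defin}
For $w\le y$ let $\NN(w,y)$ be the set of reflections $t$ with $ty\not\ge w$. Each of them satisfies $ty<y$, so that
\[
d_{w,y}=\xi^w(y)\Big/\prod_{t\in\NN(w,y)}\beta_t .
\]
We call $y$ \textsf{good} for $w$ if $d_{w,y}$ is an integer which is non-zero in $\kk$.
\end{defin}

\begin{lem}\label{d}
Let $w\le y$.
\begin{enumerate}
\item $d_{w,y}$ is a non-zero homogeneous element of $\ZZ[\alpha_s^\vee]$ of degree $\ell(w)-|\NN(w,y)|$. Moreover $d_{w,w}=d_{1,y}=1$.
\item $d_{w^{-1},y^{-1}}=\pm y^{-1}(d_{w,y})$.
\item If $s\in S$ satisfies $sw>w$ and $sy>y$, then $d_{w,sy}=s(d_{w,y})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The polynomial $\xi^w(y)$ is a non-empty sum of products of positive coroots, so it is non-zero. It is divisible by $\beta_t$ for each $t\in\NN(w,y)$, because $\xi^w(ty)=0$. These coroots are primitive and pairwise non-proportional, so their product divides it. The last two equalities are immediate.

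(2) Reversing the reduced word replaces each $\beta_j$ by $-y^{-1}\beta_j$.

(3) Prefix a reduced word for $y$ with $s$. No reduced word for $w$ begins with $s$, so $\xi^w(sy)=s\,\xi^w(y)$. The set $\{x: x\ge w\}$ is stable under left multiplication by $s$, by the lifting property. Hence the positions occurring in the denominator are unchanged.
\end{proof}

By (1), $y$ is good for $w$ if and only if the image of $d_{w,y}$ in $\kk[\alpha_s^\vee]$ is a unit.

\begin{eg}\label{examples}
(1) If $sts$ is reduced, then $\beta_1+\beta_3=-\langle\alpha_s^\vee,\alpha_t\rangle\beta_2$ and only the deletion of $t$ gives an element which is not above $s$. Thus $d_{s,sts}=-\langle\alpha_s^\vee,\alpha_t\rangle$. This is, up to sign, the intersection form that decides whether $B_s$ is a summand of $B_sB_tB_s$.

(2) In type $\hat A_1$, the elements $ty<y$ are all the shorter elements whose length has the opposite parity to $\ell(y)$. Exactly $\ell(y)-\ell(w)$ of them lie above $w$. Hence $|\NN(w,y)|=\ell(w)$, and $d_{w,y}$ is a positive integer.

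(3) In type $\hat A_2$, with $S=\{s,t,u\}$, the set $\NN(s,stus)$ is empty. So $stus$ is not good for $s$ over any field.
\end{eg}

A \textsf{path} on a word $\un z=(s_1,\dots,s_n)$ is a sequence $\TT=(\TT_0,\dots,\TT_n)$ in $W$ with $\TT_0=1$ and $\TT_i\in\{\TT_{i-1},\TT_{i-1}s_i\}$. Its \textsf{weights} are the $n$ coroots $-\TT_i(\alpha_{s_i}^\vee)$. Let $\gamma^+(\TT)$ be the product of the positive weights and $\gamma^-(\TT)$ the product of the negative ones.

\begin{lem}\label{paths}
For every word $\un z$ and every $w\in W$, we have
\[
\prod_{\TT_n\ge w}\frac{\gamma^+(\TT)}{\gamma^-(\TT)}=\pm\prod_{\TT_n\ge w}\ \prod_{t\in\NN(w,\TT_n)}\beta_t ,
\]
where $\TT$ runs over the paths on $\un z$.
\end{lem}

\begin{proof}
Fix a reflection $t$. We compare the exponents of $\beta_t$. For a path $\TT$, let $i_1<\dots<i_m$ be the positions at which the weight is $\pm\beta_t$, and let $\varepsilon_1,\dots,\varepsilon_m$ be the signs. We have $\varepsilon_j=+1$ if and only if $t\TT_{i_j}<\TT_{i_j}$. The path can cross the wall of $t$ only at these positions. Therefore $t\TT_n<\TT_n$ if and only if $m>0$ and $\varepsilon_m=+1$. In particular a path with $m=0$ contributes to neither side.

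Suppose $m>0$. Replacing $\TT_i$ by $t\TT_i$ for all $i\ge i_j$ gives another path with the same positions, in which $\varepsilon_j,\dots,\varepsilon_m$ have changed sign. These operations generate a class of $2^m$ paths, one for each sign vector. The endpoint is some element $x$ when $\varepsilon_m=+1$, and is $tx<x$ otherwise.

If both or neither of $x,tx$ lie above $w$, the class contributes $0$ to each side. If only $x$ does, it contributes $\sum_{\varepsilon_m=+1}(\varepsilon_1+\dots+\varepsilon_m)=2^{m-1}$ to the left, and also $2^{m-1}$ to the right.
\end{proof}

\subsection{Alcove geometry}
In this subsection $W=W_f\ltimes\ZZ\Sigma$ is the affine Weyl group of an irreducible root system $\Sigma$ of rank at least two. It is generated by the reflections in the hyperplanes $H_{\alpha,m}=\{v:\langle v,\alpha^\vee\rangle=m\}$. Fix a point $a_1$ of the fundamental alcove and put $a_x=x(a_1)$. Let $v^+$ be the dominant $W_f$-conjugate of $v$. We write $v\succeq c$ if all coordinates of $v$ in the basis of simple roots are at least $c$. Then $v^+-v\succeq0$. Also $\rho\succeq1$, because every simple root occurs in at least two positive roots.

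\begin{lem}\label{coarse}
There is a constant $c>0$ such that $a_x^+-a_w^+\succeq c$ implies $x\ge w$.
\end{lem}

\begin{proof}
Let $\tau_\nu$ be the translation by a dominant $\nu\in\ZZ\Sigma$. Let $m_\nu$ and $n_\nu=w_0\tau_\nu$ be the shortest and longest elements of $W_f\tau_\nu W_f$. We have $m_\nu\le m_\mu$ when $\mu-\nu\succeq0$ \cite{Lus}, and $m_\nu=\tau_\nu w_0$ when $\nu$ is strictly dominant. Lengths add in the factorisation $m_{\nu+4\rho}=\tau_{2\rho}\cdot\tau_\nu\cdot m_{2\rho}$, and $\tau_{2\rho}\ge w_0$. Hence $m_{\nu+4\rho}\ge n_\nu$.

Let $x$ and $w$ lie in the double cosets of $\mu$ and $\nu$. If $\mu-\nu-4\rho\succeq0$, then $x\ge m_\mu\ge m_{\nu+4\rho}\ge n_\nu\ge w$. The vectors $\mu-a_x^+$ and $\nu-a_w^+$ are bounded, and the lemma follows.
\end{proof}

\begin{prop}\label{rigid}
There is a constant $C_0$ such that every $w\ne1$ has an element $y\ge w$ with
\[
|\NN(w,y)|<\ell(w)\qquad\text{and}\qquad\|a_y-a_w\|\le C_0 .
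\]
If $a_w$ is dominant, then $a_y$ may be chosen dominant.
\end{prop}

\begin{proof}
Put $c_1=(2c+2)|\Sigma^+|$ and $a=a_w^+$. Suppose first that $\langle a,\alpha_0^\vee\rangle>c_1$ for some simple root $\alpha_0$. Fix an even integer $q>c_1$ and put $\gamma=q\rho$. Write $a_w=u(a)$ with $u\in W_f$, and let $y=\tau_{u\gamma}w$, so that $a_y=u(a+\gamma)$. Then $y\ge w$ by Lemma \ref{coarse}, and
\[
\ell(y)-\ell(w)=\sum_{\alpha>0}\langle\gamma,\alpha^\vee\rangle .
\]

Put $K_\alpha=\frac12\langle\gamma,\alpha^\vee\rangle-c$ for $\alpha\ne\alpha_0$, and $K_{\alpha_0}=q-c$. We claim that $\gamma-k\alpha\succeq c$ whenever $0\le k\le K_\alpha$. For $\alpha_0$ this follows from $\rho\succeq1$. For the other roots, the coordinates outside the support of $\alpha$ are those of $\gamma$. For the coordinates in the support, use that $\gamma-\frac12\langle\gamma,\alpha^\vee\rangle\alpha=\frac q2(\rho+s_\alpha\rho)$ is a non-negative combination of positive roots.

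Let $n_\alpha=\langle a+\gamma,\alpha^\vee\rangle$, let $m$ be an integer with $0<m<n_\alpha$, and let $t$ be the reflection in $uH_{\alpha,m}$. This hyperplane separates $a_y$ from $a_1$, so $ty<y$. The point $a_{ty}$ is $W_f$-conjugate both to $a+\gamma-m\alpha$ and to $a+\gamma-(n_\alpha-m)\alpha$. By Lemma \ref{coarse}, $ty\ge w$ whenever $\min(m,n_\alpha-m)\le K_\alpha$. At least $\min(n_\alpha,2K_\alpha)-2$ values of $m$ satisfy this. Summing over $\alpha>0$ gives
\[
\#\{t: w\le ty<y\}\ \ge\ \sum_{\alpha>0}\langle\gamma,\alpha^\vee\rangle-c_1+\min\big(\langle a,\alpha_0^\vee\rangle,q\big)\ >\ \ell(y)-\ell(w).
\]
There are $\ell(y)$ reflections with $ty<y$, so $|\NN(w,y)|<\ell(w)$.

Only finitely many $w$ remain. For each of them choose $y$ with $a_y$ dominant and far from all the lines $\mathbb R\alpha$, which is possible in rank at least two. Every $a_{ty}$ lies on a line $a_y+\mathbb R\alpha$, so it is far from the origin. Since $\Sigma$ is irreducible, all coordinates of a long dominant vector are large. By Lemma \ref{coarse}, $y\ge w$ and $\NN(w,y)=\emptyset$, while $\ell(w)>0$.
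\end{proof}

\section{The algebras}

\subsection{Definition and basic properties}
We return to an arbitrary generalised Cartan matrix. Choose a Kac--Moody root datum for it in which both the simple roots and the simple coroots are parts of bases. Let $\cS$ be the diagrammatic Hecke category over $\kk$ \cite{EW}, modulo polynomials of positive degree acting on the left. It depends only on the Cartan matrix and on $\kk$. It has a grading shift $(1)$, a duality, Bott--Samelson objects $B_{\un z}=B_{s_1}\cdots B_{s_n}$, and indecomposable objects $B_x(n)$ for $x\in W$.

For $I\subseteq S$ let ${}^IW=\{x: sx>x\text{ for all }s\in I\}$. The anti-spherical category $\cS^I$ is the quotient of $\cS$ by the objects $B_x(n)$ with $x\notin{}^IW$. Fix a reduced word $\un y$ for each $y\in W$. For a finite order ideal $\Gamma$ of ${}^IW$ put
\[
A^I_\Gamma=\End^\bullet_{\cS^I}\Big(\bigoplus_{y\in\Gamma}B_{\un y}\Big),\qquad A_\Gamma=A^\emptyset_\Gamma .
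\]
We regard modules as covariant functors on the additive category generated by the $B_y(n)$ with $y\in\Gamma$, and we apply them to complexes term by term. Hom and Ext groups of modules include all internal degrees.

We recall the following from \cite{EW,LW,RW,BHN}. The algebra $A^I_\Gamma$ is graded cellular and quasi-hereditary. The cell module $\Delta(y)$ is $\Hom^\bullet(B_{\un y},-)$ modulo morphisms factoring through the $B_x$ with $x<y$. Its composition factors are its head $L(y)$ and some $L(z)$ with $z>y$. We write $\nabla(y)$ for its dual. The simple module $L(w)$ is self-dual, and sends an object $B$ to the multiplicity space of $B_w$ in $B$. Thus $L(w)$ is the restriction of a functor on $\cS$ which depends on neither $I$ nor $\Gamma$.

The space $\Delta(y)(B_{\un z})$ has a basis of light leaves, indexed for $I=\emptyset$ by all paths on $\un z$ ending at $y$. If $y<ys$ both lie in ${}^IW$, sorting light leaves by their last step gives the branching rule
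\begin{equation}\label{branch}
0\longrightarrow\Delta(y)\langle1\rangle\longrightarrow\Delta(y)(-\cdot B_s)\longrightarrow\Delta(ys)\longrightarrow0
\end{equation}
of functors on $\cS^I$. The first map is induced by the dot morphism.

\begin{defin}
A \textsf{BGG resolution} of $L(w)$ is an exact sequence $\cdots\to C_1\to C_0\to L(w)\to0$ in which each $C_i$ is a finite direct sum of cell modules $\Delta(y)$ with $\ell(y)=\ell(w)+i$.
\end{defin}

\subsection{Rouquier complexes and Koszul duality}
Let $\cD=K^b(\cS)$. Define two-term complexes $F_s=(B_s\to\mathbf 1(1))$ and $E_s=(\mathbf 1(-1)\to B_s)$, with $B_s$ in homological degree $0$. Their products along $\un y$ are the Rouquier complexes $F_y$ and $E_y$, which are dual to each other. For an order ideal $\Gamma$ of $W$, let $\cD_\Gamma$ be the triangulated subcategory generated by the $B_y(n)$ with $y\in\Gamma$. The following facts are standard \cite{AR,ARV}.
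\begin{enumerate}
\item[(R1)] $F_y$ and $E_y$ do not depend on the reduced word, up to isomorphism. The space $\Hom(F_x,E_y[i](n))$ is $\kk$ if $x=y$ and $i=n=0$, and is zero otherwise.
\item[(R2)] $\cD_\Gamma$ is generated by the $F_y(n)$ with $y\in\Gamma$, and also by the $E_y(n)$. Hence for $y\notin\Gamma$ there are no non-zero morphisms from $F_y$ to $\cD_\Gamma$, or from $\cD_\Gamma$ to $E_y$.
\item[(R3)] $B_{\un y}$ is an iterated extension of one copy of $F_y$ and of objects $F_x(n)$ with $x<y$, without homological shifts. The same holds with $E$ in place of $F$.
\end{enumerate}

\begin{lem}\label{ext}
For an $A^I_\Gamma$-module $M$ and $y\in\Gamma$, we have
\[
\Ext^j(\Delta(y),M)\cong H^j\big(M(F_y)\big),\qquad \Ext^j(M,\nabla(y))^*\cong H^{-j}\big(M(E_y)\big).
\]
\end{lem}

\begin{proof}
We show by induction on $\ell(y)$ that $\Hom^\bullet_{\cS^I}(F_y,-)$ resolves $\Delta(y)$. This is clear for $y=1$, and prefixes of elements of ${}^IW$ lie in ${}^IW$. Let $y<ys$ lie in ${}^IW$. As $B_s$ is self-adjoint, $\Hom^\bullet(F_{ys},-)$ is the cone of the map $\Hom^\bullet(F_y(1),-)\to\Hom^\bullet(F_y,-\cdot B_s)$ induced by the dot. By \eqref{branch} it resolves $\Delta(ys)$. For $y\in\Gamma$ the terms of the resolution restrict to projective $A^I_\Gamma$-modules. This gives the first formula, and the second is its dual.
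\end{proof}

Let $X=\bigsqcup_yX_y$ be the flag variety of the Langlands dual Kac--Moody group, with its Schubert cells. The roots of this group are our coroots. Let $\cD^\vee$ be the bounded homotopy category of the category of parity complexes of $\kk$-vector spaces on $X$, constructible along the cells. We write $\{1\}$ for the shift of parity complexes and $[1]$ for the homological shift. The category $\cD^\vee$ has standard and costandard objects $\Delta_y^\vee$ and $\nabla_y^\vee$ \cite{AR}.

\begin{thm}[{Koszul duality, \cite[Section 5]{AMRW}}]\label{koszul}
There is an equivalence of triangulated categories $\kappa\colon\cD\to\cD^\vee$ with
\[
\kappa(F_y)\cong\Delta_y^\vee,\qquad\kappa(E_y)\cong\nabla_y^\vee,\qquad\kappa\circ(1)\cong\{-1\}[1]\circ\kappa .
\]
\end{thm}

In \cite{AMRW} the dual flag variety is a quotient on the left. Writing it as a quotient on the right relabels the cells by $y\mapsto y^{-1}$. By Lemma \ref{d}(2) this has no effect on our criterion, and we suppress it.

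For a finite order ideal $\Gamma$ of $W$, let $X_\Gamma=\bigcup_{y\in\Gamma}X_y$, a projective variety. By (R2), $\kappa$ maps $\cD_\Gamma$ onto the homotopy category $\cD_\Gamma^\vee$ of parity complexes on $X_\Gamma$. That category is generated, up to shifts and direct summands, by the objects $\pi_*\kk$, where $\pi\colon Z_{\un y}\to X$ is the Bott--Samelson map and $y\in\Gamma$.

\section{Homomorphisms between cell modules}

\subsection{The canonical complex}
In this subsection $I=\emptyset$.

\begin{prop}\label{homs}
Let $x,y\in\Gamma$. The space $\Hom(\Delta(y),\Delta(x))$ is zero unless $x\le y$, in which case it is one-dimensional and lies in degree $\ell(y)-\ell(x)$. Composites of non-zero homomorphisms between cell modules are non-zero. Evaluation at the generator of $\Delta(y)$ gives an isomorphism
\[
\Hom(\Delta(y),\Delta(x))\cong\Delta(x)(B_{\un y})_{\ell(y)-\ell(x)} .
\]
\end{prop}

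\begin{proof}
By the proof of Lemma \ref{ext}, the homomorphisms of degree $n$ form the space $\Hom_\cD(F_x,F_y(n))$. Under $\kappa$ this becomes $\Hom(\Delta_x^\vee,\Delta_y^\vee\{-n\}[n])$, a space of morphisms between standard mixed perverse sheaves. By \cite[Sections 8 and 9]{ARV} it is one-dimensional if $x\le y$ and $n=\ell(y)-\ell(x)$, it is zero otherwise, and its non-zero elements are monomorphisms. This proves the first two claims.

Evaluation at the generator is injective. A light leaf for a path on $\un y$ ending at $x$ has degree $\ell(y)-\ell(x)$ exactly when $\TT_{i-1}s_i>\TT_{i-1}$ for all $i$. For each $x\le y$ there is exactly one such path \cite{Deo}. So the two spaces have the same dimension.
\end{proof}

Choose non-zero homomorphisms $\varphi_y^1\colon\Delta(y)\to\Delta(1)$, with $\varphi_1^1$ the identity. For $x\le y$ define $\varphi_y^x\colon\Delta(y)\to\Delta(x)$ by $\varphi_x^1\varphi_y^x=\varphi_y^1$. Then $\varphi_x^z\varphi_y^x=\varphi_y^z$, so the endomorphism algebra of $\bigoplus_x\Delta(x)$ is the incidence algebra of $\Gamma$.

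The poset $\Gamma$ is the face poset of a regular CW complex, with $1$ as the empty cell, and each interval $[w,y]$ with $w<y$ is the face poset of a regular CW ball; see \cite{Bj} and \cite[Section 2.7]{BB}. Let $\epsilon(x,y)=\pm1$ be the incidence numbers, defined when $y$ covers $x$. Their restriction to $[w,y]$ is a system of incidence numbers for that ball, so it defines an exact complex.

\begin{defin}
The \textsf{canonical complex} $K(w)$ has terms
\[
K(w)_i=\bigoplus_{y\ge w,\ \ell(y)=\ell(w)+i}\Delta(y)\langle i\rangle ,
\]
with $y$ in $\Gamma$, and its differential has components $\epsilon(x,y)\varphi_y^x$.
\end{defin}

Up to shifts, $K(w)$ is the quotient of $K(1)$ by the subcomplex formed by the $\Delta(x)$ with $x\not\ge w$.

\begin{thm}\label{unique}
Every resolution of $L(w)$ by finite direct sums of cell modules is homotopy equivalent to $K(w)$. In particular, if one exists, then $K(w)$ resolves $L(w)$.
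\end{thm}

\begin{proof}
Let $C$ be such a resolution, not assumed to be graded. Give every summand $\Delta(x)$ the shift $\langle\ell(x)-\ell(w)\rangle$. By Proposition \ref{homs} all differentials become homogeneous of degree zero. The homology is $L(w)$ with no shift, since only $\Delta(w)$ maps onto it. By the same proposition,
\[
\Hom(\Delta(y),C)\cong C(B_{\un y})_{\ell(y)-\ell(w)} ,
\]
and this complex resolves $L(w)(B_{\un y})_{\ell(y)-\ell(w)}$.

The latter space is $\kk$ for $y=w$, and is zero for $y\not\ge w$. It is also zero for $y>w$. Indeed, $\Delta(w)(B_{\un y})_{\ell(y)-\ell(w)}$ lies in the image of $\varphi_y^w$, hence in the radical of $\Delta(w)$. Therefore $\Hom(\bigoplus_x\Delta(x),C)$ is a projective resolution of the simple module at $w$ of the incidence algebra.

The same holds for $K(w)$, because $\Hom(\Delta(y),K(w))$ is the complex of the interval $[w,y]$. The two projective resolutions are homotopy equivalent, and $\Hom(\bigoplus_x\Delta(x),-)$ is fully faithful on direct sums of cell modules.
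\end{proof}

\subsection{A homological criterion}
Now let $I$ be arbitrary. The following argument is familiar from category $\mathcal O$; compare \cite{BH}.

\begin{lem}\label{kostant}
The $A^I_\Gamma$-module $L(w)$ has a BGG resolution if and only if, for every $y\in\Gamma$,
\begin{equation}\label{conc}
H^j\big(L(w)(F_y)\big)=0\qquad\text{for } j\ne\ell(y)-\ell(w).
\end{equation}
In that case there is a graded BGG resolution, in which the graded multiplicity space of $\Delta(y)$ is dual to $H^{\ell(y)-\ell(w)}(L(w)(F_y))$.
\end{lem}

\begin{proof}
By Lemma \ref{ext} and duality, the group in \eqref{conc} is $\Ext^j(L(w),\nabla(y))$. Recall that $\Ext^j(\Delta(x),\nabla(y))$ is $\kk$ for $x=y$ and $j=0$, and is zero otherwise. So a BGG resolution computes these groups, and \eqref{conc} follows.

For the converse, let $M\neq0$ be a graded module with $\Ext^j(M,\nabla(y))=0$ unless $j=\ell(y)-m$. If $L(z)$ is a composition factor of $M$ with $\ell(z)$ minimal, or a simple quotient of $M$, then $\Hom(M,\nabla(z))\ne0$ and so $\ell(z)=m$. Among modules whose composition factors are labelled by elements of length at least $m$, the cell module $\Delta(z)$ with $\ell(z)=m$ is the projective cover of $L(z)$. Hence there is an exact sequence $0\to M'\to C\to M\to0$ in which $C$ is a direct sum of such cell modules and has the same head as $M$.

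The map $\Hom(M,\nabla(y))\to\Hom(C,\nabla(y))$ is bijective for all $y$. Indeed it is injective, the target is zero if $\ell(y)\neq m$, and for $\ell(y)=m$ every map from $C$ factors through the head of $C$. It follows that $\Ext^j(M',\nabla(y))\cong\Ext^{j+1}(M,\nabla(y))$ for $j\ge0$. So $M'$ satisfies the hypothesis with $m+1$ in place of $m$. Start with $M=L(w)$ and repeat. The process ends because $\Gamma$ is finite.
\end{proof}

\section{Multiplication by a Schubert class}

Let $\Gamma$ be a finite order ideal of $W$ and let $w\in\Gamma$. The set
\[
U_w=\bigcup_{y\in\Gamma,\ y\ge w}X_y
\]
is open in $X_\Gamma$, and $U_1=X_\Gamma$. For a complex $P$ of parity complexes on $X_\Gamma$, let $H^{i,j}(U_w,P)$ be the $i$th cohomology of the complex obtained by applying $H^j(U_w,-)$ term by term. Define $H_c^{i,j}(U_w,P)$ in the same way, with compact supports. These are cohomological functors on $\cD_\Gamma^\vee$.

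\begin{lem}\label{values}
Let $y\in\Gamma$. If $y\not\ge w$, then $H_c^{\bullet,\bullet}(U_w,\Delta_y^\vee)$ and $H^{\bullet,\bullet}(U_w,\nabla_y^\vee)$ vanish. If $y\ge w$, they are one-dimensional, in bidegrees $(0,\ell(y))$ and $(0,-\ell(y))$ respectively, and the natural maps
\[
H_c^{\bullet,\bullet}(U_w,\Delta_y^\vee)\to H^{\bullet,\bullet}(X_\Gamma,\Delta_y^\vee),\qquad
H^{\bullet,\bullet}(X_\Gamma,\nabla_y^\vee)\to H^{\bullet,\bullet}(U_w,\nabla_y^\vee)
\]
are isomorphisms.
\end{lem}

\begin{proof}
For a parity complex $P$, the long exact sequences of the decomposition into cells break into short exact sequences. So $H_c^\bullet(U_w,P)$ has a functorial filtration with subquotients $H_c^\bullet(X_x,P)$ for $x\ge w$, compatible with the corresponding filtration of $H^\bullet(X_\Gamma,P)$.

Restriction to a cell in the mixed derived category is computed term by term \cite[Section 2]{AR}. The restriction of $\Delta_y^\vee$ to $X_x$ is zero for $x\neq y$, and is $\kk\{\ell(y)\}$ for $x=y$. Since $X_y$ is an affine space of dimension $\ell(y)$, the claims for $\Delta_y^\vee$ follow. Those for $\nabla_y^\vee$ are Verdier dual to them.
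\end{proof}

Let $T$ be the maximal torus acting on $X$, and let $R=H_T^\bullet(\mathrm{pt};\kk)$. This polynomial ring contains $\kk[\alpha_s^\vee]$, and every coroot is non-zero in it. The Schubert class $\xi^w$ vanishes on $X_\Gamma\setminus U_w$, whose odd cohomology is zero. So it lifts uniquely to $H^{2\ell(w)}_{T,c}(U_w)$. Cup product with the non-equivariant image of this lift is a natural transformation
\[
\xi^w\colon H^{i,j}(U_w,-)\longrightarrow H_c^{i,j+2\ell(w)}(U_w,-).
\]

\begin{prop}\label{det}
Let $y\in\Gamma$ and let $\pi\colon Z_{\un y}\to X$ be the Bott--Samelson map. Then $\xi^w$ is an isomorphism on $\pi_*\kk$ if and only if every $x\in[w,y]$ is good for $w$.
\end{prop}

\begin{proof}
The variety $Z=Z_{\un y}$ is smooth and projective. Its $T$-fixed points are indexed by the paths $\TT$ on $\un y$. The point $\TT$ maps to $\TT_n$, and its tangent weights are the weights of the path.

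Take the Bia{\l}ynicki-Birula decomposition $Z=\bigsqcup Z_\TT$ for a strictly dominant cocharacter. The cell $Z_\TT$ is an affine space. Its tangent space at $\TT$ has equivariant Euler class $\gamma^+(\TT)$, and its normal space has Euler class $\gamma^-(\TT)$. The attracting cells in $X$ are the Schubert cells, so $\pi(Z_\TT)\subseteq X_{\TT_n}$. Hence the open set $V=\pi^{-1}(U_w)$ is the union of the cells with $\TT_n\ge w$. These can be ordered so that every initial segment has closed union in $V$.

It follows that $H_T^\bullet(V)$ and $H_{T,c}^\bullet(V)$ are free $R$-modules, each with one basis element for every cell in $V$. Their reductions modulo the augmentation ideal $R_+$ are $H^\bullet(U_w,\pi_*\kk)$ and $H_c^\bullet(U_w,\pi_*\kk)$. For $H_T^\bullet(V)$ choose a basis lifting the Thom classes of the cells. Restriction to the fixed points is then a triangular matrix with diagonal entries $\pm\gamma^-(\TT)$. For $H_{T,c}^\bullet(V)$ choose a basis lifting the generators of the groups $H_{T,c}^\bullet(Z_\TT)$. Restriction to the fixed points is then triangular with diagonal entries $\pm\gamma^+(\TT)$.

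The equivariant cup product $\Xi\colon H_T^\bullet(V)\to H_{T,c}^\bullet(V)$ with $\pi^*\xi^w$ acts at the fixed point $\TT$ as multiplication by $\xi^w(\TT_n)$. Using Lemma \ref{paths}, we obtain
\begin{equation}\label{detformula}
\det\Xi=\pm\prod_{\TT_n\ge w}\xi^w(\TT_n)\,\frac{\gamma^-(\TT)}{\gamma^+(\TT)}=\pm\prod_{\TT_n\ge w}d_{w,\TT_n}.
\end{equation}
The reduction of $\Xi$ modulo $R_+$ is invertible if and only if this homogeneous polynomial is a unit of $R$, that is, if and only if each factor is a unit. The endpoints of the paths on $\un y$ are all the elements $x\le y$, and the result follows.
\end{proof}

\section{BGG resolutions of simple modules}

\subsection{The Hecke category}
Let $I=\emptyset$. We transport the functors of Section 4 to $\cD_\Gamma$ by setting
\[
\Phi_w^a(M)=\bigoplus_{i+j=a+\ell(w)}H_c^{i,j}(U_w,\kappa M),\qquad
\Psi_w^a(M)=\bigoplus_{i+j=a-\ell(w)}H^{i,j}(U_w,\kappa M).
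\]
By Theorem \ref{koszul}, we have $\Phi_w^a(M)=\bigoplus_{b\in\ZZ}H_c^{0,\ell(w)}(U_w,\kappa(M[a](b)))$, and similarly for $\Psi_w$. So $\Phi_w$ and $\Psi_w$ are cohomological functors, graded by $b$, and each $\Phi_w^a$ or $\Psi_w^a$ restricts to a graded $A_\Gamma$-module. We have $\Phi_1=\Psi_1$, and a natural transformation $\xi^w\colon\Psi_w^a\to\Phi_w^a$. Lemma \ref{values} gives
\begin{equation}\label{key}
\Phi_w^a(F_y)\cong\Psi_w^{-a}(E_y)\cong
\begin{cases}\kk&\text{if }y\ge w\text{ and }a=\ell(y)-\ell(w),\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{thm}\label{main}
For $w\in\Gamma$, the following conditions on the $A_\Gamma$-module $L(w)$ are equivalent.
\begin{enumerate}
\item Every $y\in\Gamma$ with $y\ge w$ is good for $w$.
\item $\xi^w\colon\Psi_w\to\Phi_w$ is an isomorphism of functors on $\cD_\Gamma$.
\item $L(w)$ has a BGG resolution.
\item $L(w)$ has a resolution by finite direct sums of cell modules.
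\item $K(w)$ is a resolution of $L(w)$.
\end{enumerate}
\end{thm}

\begin{proof}
The objects $\pi_*\kk$ generate $\cD_\Gamma^\vee$, so (1) and (2) are equivalent by Proposition \ref{det}. Clearly (3) implies (4), and (4) implies (5) by Theorem \ref{unique}.

\smallskip\noindent\textbf{Step 1: (2) implies (3).}
Let $y\in\Gamma$. By (R3) and \eqref{key}, we have $\Phi_w^a(B_{\un y})=0$ for $a<0$, and $\Psi_w^a(B_{\un y})=0$ for $a>0$. By (2), both functors vanish on $B_{\un y}$ for all $a\ne0$. Let $N$ be the $A_\Gamma$-module given by $\Phi_w^0\cong\Psi_w^0$. Filtering a complex by its terms, we get
\begin{equation}\label{module}
\Phi_w^a(M)\cong\Psi_w^a(M)\cong H^a(N(M))\qquad\text{for all }M\in\cD_\Gamma .
\end{equation}
By Lemma \ref{ext}, the groups $\Ext^a(\Delta(y),N)$ and $\Ext^a(N,\nabla(y))$ are therefore given by \eqref{key}.

Taking $a=0$ shows that $N\ne0$, and that every simple submodule and every simple quotient of $N$ is isomorphic to $L(w)$. By (R3) and \eqref{key}, the space $N(B_{\un w})$ is one-dimensional, so $L(w)$ occurs only once in $N$. Hence $N\cong L(w)$. Now \eqref{key} and \eqref{module} give \eqref{conc}, and Lemma \ref{kostant} gives a BGG resolution.

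\smallskip\noindent\textbf{Step 2: the functors are computed by $K(w)$.}
Condition (1) always holds for $w=1$. By what has been proved, $K(1)$ resolves $L(1)$, and $\Psi_1^a(M)\cong H^a(K(1)(M))$ for all $M\in\cD_\Gamma$. We claim that, for every $w\in\Gamma$,
\begin{equation}\label{identify}
\Psi_w^a(M)\cong H^a\big(K(w)(M)\big),\qquad\Phi_w^a(M)\cong H^a\big(K(w)^\circledast(M)\big),
\end{equation}
where $K(w)^\circledast$ is the dual complex of costandard modules.

The elements $y\not\ge w$ form an order ideal. By (R2) there is a distinguished triangle $M'\to M\to M''\to M'[1]$ in which $M'$ is built from shifts of the $E_y$ with $y\not\ge w$, and $M''$ from shifts of the $E_y$ with $y\ge w$. By Lemma \ref{values}, $\Psi_w$ vanishes on $M'$, and restriction from $X_\Gamma$ to $U_w$ is an isomorphism on $M''$. Thus
\[
\Psi_w^a(M)\cong\Psi_w^a(M'')\cong\Psi_1^{a-\ell(w)}(M'')\cong H^{a-\ell(w)}\big(K(1)(M'')\big).
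\]
By Lemma \ref{ext}, the complex $\Delta(x)(E_y)$ is acyclic for $x\ne y$. So $K(w)(M')$ is acyclic, and so is the value on $M''$ of the subcomplex of $K(1)$ formed by the $\Delta(x)$ with $x\not\ge w$. Therefore
\[
H^{a-\ell(w)}\big(K(1)(M'')\big)\cong H^a\big(K(w)(M'')\big)\cong H^a\big(K(w)(M)\big).
\]
This is the first isomorphism in \eqref{identify}. The second is proved in the same way, with the arrows reversed and with $F_y$, $\nabla(x)$ and $K(1)^\circledast$ in place of $E_y$, $\Delta(x)$ and $K(1)$.

\smallskip\noindent\textbf{Step 3: (5) implies (2).}
If $K(w)$ resolves $L(w)$, then $K(w)^\circledast$ is also quasi-isomorphic to $L(w)$. Since $L(w)(B_z)=0$ for $z\ne w$, \eqref{identify} shows that $\Psi_w$ and $\Phi_w$ both vanish on $B_z$ for such $z$. So $\xi^w$ is an isomorphism on these objects.

Since $d_{w,w}=1$, Proposition \ref{det} shows that $\xi^w$ is an isomorphism on $\cD_{\{x\,:\,x\le w\}}$, and this category contains $B_w$. Thus $\xi^w$ is an isomorphism on all the generators of $\cD_\Gamma$.
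\end{proof}

\subsection{Anti-spherical quotients}

\begin{proof}[Proof of Theorem A]
For $I=\emptyset$ this is Theorem \ref{main}. In general, let $\tilde\Gamma$ be the order ideal of $W$ generated by $\Gamma$. Every element of $\tilde\Gamma$ can be written as $uy$ with $y\in\Gamma$ and $u\in\langle I\rangle$, with lengths adding.

Let $s\in I$ and $sz>z$. Then $F_{sz}\cong F_sF_z$ lies in a distinguished triangle
\[
F_{sz}\to B_sF_z\to F_z(1)\to F_{sz}[1].
\]
Every summand $B_x$ of a term of $B_sF_z$ has $sx<x$, whereas $sw>w$. So $L(w)$ vanishes on these terms, and
\[
H^j\big(L(w)(F_{sz})\big)\cong H^{j-1}\big(L(w)(F_z)\big).
\]
Thus \eqref{conc} holds for all elements of $\Gamma$ if and only if it holds for all elements of $\tilde\Gamma$. By Lemma \ref{kostant}, $L(w)$ has a BGG resolution over $A^I_\Gamma$ if and only if it has one over $A_{\tilde\Gamma}$.

By Theorem \ref{main}, the latter holds if and only if every $z\in\tilde\Gamma$ with $z\ge w$ is good for $w$. The set $\{z:z\ge w\}$ is stable under left multiplication by $\langle I\rangle$. By Lemma \ref{d}(3), it is therefore equivalent to require this only for $z\in\Gamma$.

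Finally, the groups $H^j(L(w)(F_y))$ do not depend on $I$. By the last assertion of Lemma \ref{kostant}, each $\Delta(y)$ with $y\in\Gamma$ occurs in the resolution with the same multiplicity and shift as in $K(w)$.
\end{proof}

\begin{rmk}
A simple module has a BGG resolution in characteristic $p>2$ if and only if it has one in characteristic zero and $p$ divides none of the integers $d_{w,y}$. In that case its graded character is the same in both characteristics.

Suppose that $W$ is finite and simply laced, and that $\Gamma={}^IW$. Rationally smooth Schubert varieties are then smooth \cite{CK}. By Kumar's criterion \cite{Ku1}, if the $d_{w,y}$ are all integers then they all equal $1$, so the answer does not depend on the field. In type A, $L(w)$ then has a BGG resolution if and only if $w$ avoids the patterns $1324$ and $2143$, by \cite{LS}.
\end{rmk}

\subsection{Generalised blob algebras and symmetric groups}
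Let $W$ have type $\hat A_{h-1}$. We use two known Morita equivalences, both of which respect cell modules. In each case ``BGG resolution'' refers to the length function of the alcove geometry.

First, under the admissibility hypotheses of \cite{BCH}, the principal block of a generalised blob algebra of level $h$ is equivalent to $A_\Gamma$. Here the alcove geometry is dilated by $e$, and $\Gamma$ labels the alcoves which contain a one-column multipartition of $n$ belonging to the block.

Second, let $V$ be the natural module for $\mathrm{GL}_h$ in characteristic $p>h$. The algebra $\End_{\mathrm{GL}_h}(V^{\otimes n})$ is the quotient of $\kk\mathfrak S_n$ whose cell modules are the Specht modules with at most $h$ rows. By \cite{RW} and the translation principle, each regular block of this algebra is equivalent to $A^I_\Gamma$. Here $I$ consists of the finite simple reflections, the alcove geometry is dilated by $p$, and $\Gamma$ labels the dominant alcoves which contain a partition of $n$ in the block.

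Theorem A therefore decides the existence of a BGG resolution for every simple module in these blocks.

\begin{proof}[Proof of Theorem B]
Let $w$ label the alcove of $\la$. In (2), the inequality $\la_1-\la_h\le p-h$ says that $w=1$. If $w=1$, a BGG resolution exists by Theorem A and Lemma \ref{d}(1), as was shown in \cite{BNS}.

Suppose that $w\ne1$, and take $y\ge w$ as in Proposition \ref{rigid}. The polynomial $d_{w,y}$ has positive degree, so $y$ is not good for $w$. Let $\mu$ be the weight linked to $\la$ in the alcove of $y$. Then $\sum_i\mu_i=n$, and there is a constant $C$, depending only on $h$, such that $|\mu_i-\la_i|\le Ce$ in (1) and $|\mu_i-\la_i|\le Cp$ in (2). In (2) the weight $\mu$ is also dominant.

The hypothesis on $\la$ now makes every $\mu_i$ non-negative. So $\mu$ is a one-column multipartition, or a partition, of $n$, and $y\in\Gamma$. By Theorem A there is no BGG resolution. In (1), where $I=\emptyset$, there is no resolution by cell modules at all.
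\end{proof}

\end{document}
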